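\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\aas}{a.a.s.\ }
\DeclareMathOperator{\defi}{def}
\newcommand{\Step}[1]{\smallskip\noindent\underline{\emph{Step #1:}}\enskip}

\title{A short proof of the threshold theorem for long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph of minimum degree at least $k$, and form $G_p$ by keeping
its edges independently with probability $p$. Glebov, Naves and Sudakov
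showed that $G_p$ asymptotically almost surely has a cycle of length at least
$k+1$ as soon as $kp-\log k-\log\log k\to\infty$. We give a short proof of
their theorem. The main new ingredient is a depth-first search with random
priorities, which finds either such a cycle or an almost complete subgraph of
$G$ on about $k$ vertices.
\end{abstract}

\section{Introduction}

For a finite graph $G$ and $p\in[0,1]$, write $G_p$ for the random spanning
subgraph in which the edges of $G$ appear independently, each with
probability $p$. Our graphs and probabilities depend on a parameter $k$, and
an event holds \emph{asymptotically almost surely} (a.a.s.) if its
probability tends to $1$ as $k\to\infty$.

A complete host graph gives the binomial random graph $\mathbb{G}(n,p)$.
Following work of P\'osa~\cite{Posa} and Korshunov~\cite{Kor}, it was shown
by Koml\'os and Szemer\'edi~\cite{KomSze} and by Bollob\'as~\cite{Bol} that
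$\mathbb{G}(n,p)$ is \aas Hamiltonian when $np-\log n-\log\log n\to\infty$.
Glebov, Naves and Sudakov~\cite{GNS} extended this to every host graph of
given minimum degree.

\begin{theorem}[\cite{GNS}]\label{thm:main}
Suppose that $G$ has minimum degree at least $k$ and that
$p\ge\frac{\log k+\log\log k+\omega}{k}$, where $\omega=\omega(k)\to\infty$.
Then \aas $G_p$ has a cycle of length at least $k+1$.
\end{theorem}

Earlier, Krivelevich, Lee and Sudakov~\cite{KLS} had obtained a cycle of
length $(1-o(1))k$ whenever $kp\to\infty$, and Riordan~\cite{Rio} had given a
short proof of that result. Christoph, M\"uyesser and Wigderson~\cite{CMW}
recently extended it to host graphs of average degree $k$. For the exact
length $k+1$, the only proof we know of is the original one. It builds a
maximum family of disjoint almost complete subgraphs into a depth-first
search, and then treats the blocks of the random graph in several cases,
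according to the shape of the search tree.

In this paper we prove Theorem~\ref{thm:main} without that family and without
the case analysis. We show that a search with \emph{random priorities}
directly produces either the desired cycle or an almost complete subgraph.
Together with a first-moment bound on the number of blocks, this lets us work
inside a single typical block.

Several ideas are borrowed. Exposing a random graph by depth-first search, so
that few edges are tested, comes from~\cite{KS,KLS,Rio}. From~\cite{GNS} we
take the method of finding blocks by testing only the edges that cross them,
the merging of two almost complete subgraphs by Menger's theorem, and the
configuration to which the problem is finally reduced (compare
Lemma~\ref{lem:finish} with \cite[Lemma~3.4]{GNS}). No result
of~\cite{GNS} is assumed. Apart from textbook facts, we quote only the two
standard Lemmas~\ref{lem:bks} and~\ref{lem:boosters}.

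Section~\ref{sec:prelim} collects the tools, Section~\ref{sec:proof} contains
the proof, and Section~\ref{sec:remarks} closes with some remarks.

\subsection{Notation}

For a vertex set $S$, we write $N(S)$ for the set of vertices outside $S$
with a neighbor in $S$, and $e(S)$ for the number of edges inside $S$. The
number of edges between disjoint sets $S$ and $S'$ is $e(S,S')$. A cycle is
\emph{long} if its length is at least $k+1$. Asymptotic notation refers to
$k\to\infty$, possibly along a subsequence, and $k$ is assumed to be large.
Logarithms are natural, and we ignore rounding where it does not matter.

\section{Preliminaries}\label{sec:prelim}

\subsection{Probabilistic tools}

We use the inequalities of Markov and Chernoff freely. For $1\le d\le k$ we
also have
\begin{equation}\label{eq:degree}
\Prob[\Bin(d,p)\le1]=(1-p)^d+dp(1-p)^{d-1}\le(1+kp)e^{-p(d-1)}.
\end{equation}
The union of independent copies of $G_p$ and $G_{p'}$ can be coupled to lie
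inside $G_{p+p'}$.

To \emph{test} an edge of $G$ is to reveal whether it belongs to $G_p$. If
distinct edges are tested one at a time, each chosen in the light of the
earlier answers, then the answers form an initial segment of a sequence of
independent trials with success probability $p$. In particular,
\begin{equation}\label{eq:tests}
\E[\text{number of tests}]=\E[\text{number of successes}]/p.
\end{equation}

\subsection{Depth-First Search algorithm}

Fix a linear order, the \emph{priority}, on the vertices of a graph $F$.
Depth-first search (DFS) explores a random subgraph of $F$ using a stack. If
the stack is empty, the first unreached vertex is pushed onto it and becomes
a root. Otherwise the top vertex $u$ tests, in order of priority, its
untested edges to unreached vertices. As soon as an edge $uw$ succeeds, $w$
is pushed and becomes a child of $u$. If none succeeds, $u$ is popped. The
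result is a rooted spanning forest $T$. At all times the stack consists of
its top vertex and the ancestors of that vertex. A \emph{leaf} is a vertex
without children.

For every vertex $w$ but the first, let $w^-$ be the vertex pushed
immediately before $w$. Either $w$ is the first child of $w^-$, or $w^-$ is a
leaf.

\begin{observation}\label{obs:dfs}
Let $y=w^-$, and let $yz$ be an edge of $F$ that is never tested. If $y$ is a
leaf, or if $z$ precedes $w$ in the priority, then $z$ is an ancestor of $y$.
\end{observation}

\begin{proof}
Consider the moment when $y$ is pushed. Had $z$ been popped already, it would
have tested $zy$. Were $z$ unreached, $y$ would test $yz$ before $w$ is
pushed. So $z$ is on the stack.
\end{proof}

If $w$ has parent $u$, then $w^-$ is $u$ or a descendant of $u$. We call the
distance in $T$ from $w^-$ to $u$ the \emph{retreat} of the edge $uw$. It
equals the number of vertices popped between the pushes of $w^-$ and $w$, so
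the retreats of all edges of $T$ add up to at most $|V(F)|$.

We also need a well-known consequence of DFS, due to Ben-Eliezer, Krivelevich
and Sudakov (see \cite[Proposition~2.2]{Kri}).

\begin{lemma}\label{lem:bks}
If a graph on $m\ge4r$ vertices has an edge between every two disjoint sets
of $r$ vertices, then it has a cycle of length at least $m-4r$.
\end{lemma}

\subsection{Blocks}

A \emph{block} of a graph $H$ is the vertex set of a maximal connected
subgraph that has no cut-vertex of its own. We write $b(H)$ for the number of
blocks, and refer to \cite[Chapter~3]{Die} for the following facts. A block
with at least three vertices induces a $2$-connected graph. By Menger's
theorem, any two disjoint subsets of it, each of size at least two, are
joined by two vertex-disjoint paths that meet these subsets only at their
ends.

The blocks and cut-vertices of each component form a tree, which we root at
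some block. Every non-root block $B$ is then attached to its \emph{parent}
block at a cut-vertex $t(B)$. Put $B^\circ=B\setminus\{t(B)\}$, and
$B^\circ=B$ for a root. The sets $B^\circ$ partition $V(H)$. Every cut-vertex
equals $t(B)$ for some $B$, so there are at most $2b(H)$ pairs consisting of
a block and a cut-vertex in it.

A pair of vertices is \emph{crossing} if no block contains both. Adding a
crossing pair as an edge either merges two or more blocks, or joins two
components and raises $b(H)$ by at most one. In both cases it decreases
\[
\varphi(H)=b(H)+2\cdot(\text{number of components of }H)\le3b(H).
\]
Adding a non-crossing pair does not change the blocks.

\subsection{P\'osa's rotation-extension technique}

We call a graph an \emph{$(r,2)$-expander} if $|N(S)|\ge2|S|$ for all sets
$S$ of at most $r$ vertices. A \emph{booster} is a non-edge whose addition
makes the graph Hamiltonian or increases the length of its longest path. Thus
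a graph on $m$ vertices becomes Hamiltonian after at most $m$ successive
additions of boosters. P\'osa's rotations~\cite{Posa} give the following (see
\cite[Corollary~2.8]{Kri}).

\begin{lemma}\label{lem:boosters}
Every connected $(r,2)$-expander is Hamiltonian or has at least $(r+1)^2/2$
boosters.
\end{lemma}

\section{Proof of the main result}\label{sec:proof}

Let $V=V(G)$ and $n=|V|$. By monotonicity we may assume that
$\omega\le\log\log k$ and that
\[
p=p_0+2q,\qquad\text{where}\quad p_0=\frac{\log k+\log\log k}{k}
\quad\text{and}\quad q=\frac{\omega}{2k}.
\]
We may also delete edges from $G$ for as long as the minimum degree stays at
least $k$. Hence we assume that
\begin{equation}\label{eq:minimal}
\text{every edge of $G$ has an end of degree exactly $k$.}
\end{equation}

\begin{definition}
A \emph{near-clique} is a set of $(1+o(1))k$ vertices in which all but
$o(k^2)$ pairs are edges of $G$. The \emph{deficit} of a set $A\subseteq V$
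is $\defi(A)=\sum_{v\in A}\max\{0,\,k-\deg_{G[A]}(v)\}$.
\end{definition}

Formally, a near-clique is a sequence of sets, one for each $k$. If
Theorem~\ref{thm:main} is false, then after passing to a subsequence there is
a constant $\delta>0$ such that
\begin{equation}\label{eq:fail}
\Prob[G_p\text{ has no long cycle}]\ge\delta.
\end{equation}
Our key lemma says that near-cliques are then found wherever the degrees are
large.

\begin{lemma}\label{lem:key}
If \eqref{eq:fail} holds, then every nonempty set $A\subseteq V$ with
$\defi(A)=o(k|A|)$ contains a near-clique.
\end{lemma}

We use it to find a set of about $k$ vertices that is almost cut off from the
rest of $G$.

\begin{lemma}\label{lem:reduce}
If \eqref{eq:fail} holds, then there are sets $Z\subsetneq B\subseteq V$ with
\begin{equation}\label{eq:pair}
|B|\le(1+o(1))k,\qquad|Z|=O(1),\qquad e_G(B\setminus Z,V\setminus B)=o(k).
\end{equation}
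\end{lemma}

Such a set can be treated much like the complete graph.

\begin{lemma}\label{lem:finish}
If some sets $Z\subsetneq B\subseteq V$ satisfy \eqref{eq:pair}, then \aas
$G_p$ has a long cycle.
\end{lemma}

The last two lemmas show that \eqref{eq:fail} is impossible, which proves
Theorem~\ref{thm:main}. We proceed in four steps.

\Step{1} We run the DFS with random priorities and prove
Lemma~\ref{lem:key}.

\Step{2} We show that the random graph has $O(n/k)$ blocks in expectation,
and that few edges of $G$ cross them.

\Step{3} A typical block with substantially more than $k$ vertices would
contain two near-cliques, and hence a long cycle. This gives
Lemma~\ref{lem:reduce}.

\Step{4} We prove Lemma~\ref{lem:finish} by the classical argument with
expansion and boosters.

\subsection{Step 1: finding a near-clique}

The idea is as follows. We find a vertex $x$ with almost $k$ neighbors among
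its ancestors. Unless a chord at $x$ closes a long cycle, these neighbors
nearly coincide with its $k$ closest ancestors. If they do not form a
near-clique, many of them have many neighbors elsewhere. The random
priorities turn this into chords that reach far above $x$, and one such
chord, together with a chord at $x$, gives a long cycle.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $F=G[A]$ and $m=|A|$, and note that $m\ge(1-o(1))k$. Neighborhoods in
this proof are taken in $F$. If $A$ contains no near-clique, then along a
subsequence there is a constant $0<c<1/10$ such that
\begin{equation}\label{eq:sparse}
\text{every set of at most $k$ vertices of $F$ spans at most
$(1-7c)k^2/2$ edges.}
\end{equation}
We show that $F_q$ then \aas has a long cycle, contrary to \eqref{eq:fail}.
Put $\eps=c^2/20$ and $s=\eps k$. We use two independent copies of $F_{q/2}$.
The first is explored by the DFS. Since $qs\to\infty$, the second \aas
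contains an edge from any given set of $s$ edges of $F$.

\medskip\noindent\emph{The search.}
Independently give each vertex \emph{rank} $1$ with probability $c$, rank $3$
with probability $\eps$, and rank $2$ otherwise. Run the DFS with a priority
that puts lower ranks first, and let $T$ be the resulting forest. For each
vertex $v$, fix in advance a set $\Gamma(v)$ of $\min\{k,\deg_F(v)\}$
neighbors. Call $v$ \emph{good} if it has the following properties, and
\emph{bad} otherwise.
\begin{itemize}
\item[\textbf{(P1)}] At most $s$ edges at $v$ are tested.
\item[\textbf{(P2)}] $\Gamma(v)$ has at least $k-2s$ vertices of rank at most
$2$, and at most $ck+s$ of rank $1$.
\item[\textbf{(P3)}] For each $u\in\Gamma(v)$ with
$|N(u)\setminus\Gamma(v)|\ge2ck$, the set $N(u)\setminus\Gamma(v)$ has at
least $c^2k=20s$ vertices of rank $1$.
\end{itemize}
Fewer than $m$ tests succeed, so by \eqref{eq:tests} the expected number of
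tests is at most $2m/q=o(sm)$. As $\defi(A)=o(km)$, all but $o(m)$ vertices
have degree at least $k-s/2$. By Chernoff's inequality, each of these
violates (P2) or (P3) with probability at most $(k+2)e^{-\Omega(k)}$. Hence
the expected number of bad vertices is $o(m)$.

Call an edge of $T$ from a vertex $u$ to its child $w$ \emph{faulty} if $w^-$
is bad or the retreat of $uw$ exceeds $s$. The map $w\mapsto w^-$ is
injective, and at most $m/s$ retreats exceed $s$, so the expected number of
faulty edges is $o(m)$. Using \eqref{eq:minimal}, pick an end of degree at
most $k$ from each faulty edge, and let $D$ be the set of these ends. At most
$k|D|/s$ vertices have more than $s$ neighbors in $D$.

By Markov's inequality, \aas fewer than $\eps m/2$ vertices are bad or have
more than $s$ neighbors in $D$. On the other hand, \aas more than $\eps m/2$
vertices are of the form $v^-$ with $v$ of rank $3$. So we can choose a good
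vertex $x$ of this form with at most $s$ neighbors in $D$. From now on the
ranks and the outcome of the search are fixed.

\medskip\noindent\emph{The path above $x$.}
Let $x=x_0,x_1,x_2,\dots$ be the path in $T$ from $x$ to its root. Let
$W=\{x_0,\dots,x_\ell\}$ consist of the $x_j$ with $j<k$, and write
$\Gamma=\Gamma(x)$. By (P1), (P2) and Observation~\ref{obs:dfs}, at least
$k-3s$ vertices of $\Gamma$ are ancestors of $x$. If $s$ of them lie outside
$W$, the second copy \aas contains an edge $x_0x_j$ with $j\ge k$, which
closes a long cycle. So we may assume that
\[
|W\cap\Gamma|\ge k-4s,\qquad\text{and hence}\qquad|W\setminus\Gamma|\le4s.
\]
It follows that $W$ has at most $ck+5s$ vertices of rank $1$. Also
$|W\cap D|\le5s$, so the path $x_0\dots x_\ell$ has at most $10s$ faulty
edges.

At least $3ck$ vertices $x_i\in W\cap\Gamma$ have at most $(1-3c)k$ neighbors
in $\Gamma$. Indeed, otherwise
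$2e(\Gamma)\ge(1-3c-4\eps)(1-3c)k^2>(1-7c)k^2$, contradicting
\eqref{eq:sparse}. Among these vertices choose $u=x_i$ such that, with
$w=x_{i-1}$,
\[
ck\le i\le\ell-5s,\qquad\text{$w$ has rank at least $2$},\qquad
\text{$uw$ is not faulty}.
\]
This is possible because the three conditions exclude at most
$(ck+5s)+(ck+5s)+10s<3ck$ indices. The vertex $y=w^-$ is then good, and lies
within distance $s$ of $u$ in $T$.

We claim that $y$ has at least $15s$ neighbors $x_j$ with $j\ge k$.
\begin{itemize}
\item Suppose that $y=u$. Then $u$ has degree at least $k-2s$ by (P2), so
$|N(u)\setminus\Gamma|\ge3ck-2s\ge2ck$. By (P3) for $x$, the set
$N(u)\setminus\Gamma$ has at least $20s$ vertices of rank $1$. These precede
$w$ in the priority, so by (P1) and Observation~\ref{obs:dfs} all but at most
$s$ of them are ancestors of $u$. At most $|W\setminus\Gamma|\le4s$ of them
lie in $W$.
\item Otherwise $y$ is a leaf. By (P1), (P2) and Observation~\ref{obs:dfs},
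at least $k-3s$ of its neighbors are its ancestors. At most $s$ of these lie
strictly below $u$, and at most $k-i\le(1-c)k$ are among $x_i,\dots,x_\ell$.
This leaves at least $ck-4s\ge15s$.
\end{itemize}

\noindent\emph{Closing the cycle.}
By the claim, $F$ has at least $s$ edges $yx_j$ with $j\ge k+5s$. Since
$|W\setminus\Gamma|\le4s$ and $i+5s\le\ell$, it also has at least $s$ edges
$x_0x_h$ with $i<h\le i+5s$. The second copy \aas contains one edge of each
kind. Walk up $T$ from $x_0$ to $u=x_i$, then down $T$ to $y$, jump to $x_j$,
walk down $T$ to $x_h$, and jump back to $x_0$. The descent to $y$ avoids $w$
and its descendants, because $y$ was pushed before $w$, so this is a cycle.
It misses fewer than $5s$ of the vertices $x_0,\dots,x_j$, and is therefore
long.
\end{proof}

\subsection{Step 2: counting the blocks}

Call a nonempty vertex set $S$ of a graph \emph{loose} if it induces a
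connected subgraph and $|N(S)|\le\min\{|S|,2\}$.

\begin{proposition}\label{prop:loose}
Every graph $H$ has at least $b(H)/6$ pairwise disjoint loose sets.
\end{proposition}

\begin{proof}
If a block $B$ has no children, then $B^\circ$ is loose. Call
$(B_1,B_2,B_3)$ a \emph{triple} if there is a block $B_4$ such that $B_{i+1}$
is the only child of $B_i$ for $i=1,2,3$. In this case the set
$(B_1^\circ\cup B_2^\circ\cup B_3^\circ)\setminus\{t(B_4)\}$ contains $B_2$,
and its only possible outside neighbors are $t(B_1)$ and $t(B_4)$. As
$|B_2|\ge2$, its component containing $B_2$ is loose.

Suppose that $\ell$ blocks have no children. Then at most $2\ell$ blocks have
a number of children other than one. The remaining blocks form at most
$2\ell$ maximal chains, each ending just above a different one of those
blocks. Cut these chains into disjoint triples, leaving over at most two
blocks per chain. If this gives $\ell'$ triples, then $b(H)\le6\ell+3\ell'$,
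and we have found $\ell+\ell'$ disjoint loose sets.
\end{proof}

\begin{proposition}\label{prop:blocks}
Let $H$ be the union of independent copies of $G_{p_0}$ and $G_q$. Then
$\E\,b(H)=O(n/k)$, and the expected number of edges of $G$ that are crossing
for $H$ is $o(n)$.
\end{proposition}

\begin{proof}
We first consider $G_{p_0}$. Fix a vertex $v$. By \eqref{eq:degree}, the set
$\{v\}$ is loose with probability $O(1/k)$. Now let $2\le a\le k/10$. For
each of the at most $(a+2)^2$ sets $I\subseteq\{2,\dots,a+2\}$ with
$|I|\le2$, consider the following exploration from $v$. Number the vertices
as they are discovered, and process them in this order, skipping those whose
number is in $I$. To process a vertex, test all its edges to undiscovered
vertices.

If $v$ lies in a loose set $S$ of size $a$, then for some $I$ the exploration
processes exactly the vertices of $S$ and skips those of $N(S)$. It then
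makes at least $a(k-a-1)\ge0.8ak$ tests, of which at most $a+1$ succeed. For
a fixed $I$, this has probability at most
\[
\Prob[\Bin(0.8ak,p_0)\le a+1]\le10^{a+1}\,\E\,10^{-\Bin(0.8ak,p_0)}
=10^{a+1}(1-0.9p_0)^{0.8ak}\le10^{a+1}k^{-0.72a}.
\]
Since $\sum_{a\ge2}(a+2)^210^{a+1}k^{-0.72a}=o(1/k)$, the expected number of
vertices in loose sets of size at most $k/10$ is $O(n/k)$. Any family of
disjoint larger sets has at most $10n/k$ members. Thus
Proposition~\ref{prop:loose} gives $\E\,b(G_{p_0})=O(n/k)$.

Now start from $G_{p_0}$. While some edge of $G$ is crossing for the current
graph and has not been tested in $G_q$, test it, and add it if the test
succeeds. Each success decreases $\varphi$, so the number of successes and
the final number of blocks are both at most $3b(G_{p_0})$. The edges left
untested are not crossing, so the final graph has the same blocks as $H$. In
particular, every edge of $G$ that is crossing for $H$ has been tested. By
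\eqref{eq:tests}, the expected number of tests is $O(n/(kq))=o(n)$.
\end{proof}

\subsection{Step 3: a typical block is small}

We first record two simple properties of near-cliques.

\begin{proposition}\label{prop:clique}
Let $K$ be a near-clique and $r=k/100$. Then \aas the following hold.
\begin{itemize}
\item[(i)] $G_q$ has an edge between every two disjoint $r$-subsets of $K$.
\item[(ii)] There is a set $J\subseteq K$ of at least $0.9k$ vertices, any
two of which are joined in $G_q[J]$ by a path of length at least $0.9k$.
\end{itemize}
\end{proposition}

\begin{proof}
Property (i) fails with probability at most
$3^{|K|}(1-q)^{r^2-o(k^2)}=o(1)$. Given (i), Lemma~\ref{lem:bks} provides a
cycle of length at least $0.95k$. Let $J$ be its vertex set, and consider its
two arcs from $u$ to $v$, for distinct $u,v\in J$. If one arc has fewer than
$r$ interior vertices, take the other. If not, (i) gives an edge from the
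last $r$ interior vertices of the first arc to the first $r$ interior
vertices of the second. Follow the first arc to this edge, cross it, and
follow the second arc to $v$. Either way we miss at most $2r$ vertices of
$J$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Let $H$ be as in Proposition~\ref{prop:blocks}, and let $G'$ be a further
independent copy of $G_q$. We may regard $H\cup G'$ as a subgraph of $G_p$.
By \eqref{eq:fail}, with probability at least $\delta/2$ the graph $H$
satisfies
\begin{equation}\label{eq:condfail}
\Prob[H\cup G'\text{ has no long cycle}\mid H]\ge\delta/2.
\end{equation}
By Markov's inequality, we can fix such an $H$ with $O(n/k)$ blocks and with
only $o(n)$ edges of $G$ crossing.

For a block $B$ of $H$, let $Z_B$ be the set of cut-vertices of $H$ in $B$,
and let $f_B=e_G(B\setminus Z_B,V\setminus B)$. Every edge counted by $f_B$
is crossing, and is counted for at most two blocks. Hence
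$\sum_B|Z_B|\le\alpha n$ and $\sum_Bf_B\le\beta n$ for some positive
$\alpha=O(1/k)$ and $\beta=o(1)$. The blocks with $|Z_B|>3\alpha|B|$ cover at
most $n/3$ vertices, and so do those with $f_B>3\beta|B|$. Thus some block
$B$, with $Z=Z_B$, satisfies
\[
|Z|=O(|B|/k)\qquad\text{and}\qquad f_B=o(|B|).
\]
In particular $Z\ne B$, and it remains to show that $|B|\le(1+o(1))k$.

Suppose instead that $|B|\ge(1+\gamma)k$ along a subsequence, for a constant
$\gamma>0$. We have $\defi(B)\le k|Z|+f_B=o(k|B|)$, so by Lemma~\ref{lem:key}
there is a near-clique $K\subseteq B$. By \eqref{eq:minimal}, the vertices of
degree greater than $k$ in $G$ form an independent set. So $K$ contains only
$o(k)$ of them, and we discard these from $K$. Now
$e_G(K,V\setminus K)=k|K|-2e_G(K)=o(k^2)$. Since
$|B\setminus K|=\Omega(|B|)$ and $|B|\ge k$, we obtain
\[
\defi(B\setminus K)\le\defi(B)+o(k^2)=o(k|B\setminus K|).
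\]
So Lemma~\ref{lem:key} gives a second near-clique $K'\subseteq B\setminus K$.

Now expose $G'$. It \aas provides sets $J\subseteq K$ and $J'\subseteq K'$ as
in Proposition~\ref{prop:clique}(ii). By Menger's theorem, $H[B]$ has two
disjoint paths from $J$ to $J'$ that meet $J\cup J'$ only at their ends.
Joining their ends inside $J$ and inside $J'$ gives a cycle of length at
least $1.8k$ in $H\cup G'$, contradicting \eqref{eq:condfail}.
\end{proof}

\subsection{Step 4: finishing the proof}

\begin{proof}[Proof of Lemma~\ref{lem:finish}]
Let $Y=B\setminus Z$, and let $C$ be a fixed positive integer with
$|Z|\le C$. For $v\in Y$, let $d_v$ be the number of neighbors of $v$ outside
$B$, so that $\sum_{v\in Y}d_v=o(k)$. Each $v\in Y$ has at least
$k-C-d_v=(1-o(1))k$ neighbors in $Y$.

Let $Z'$ consist of the vertices of $Z$ with at least $k/(2C)$ neighbors in
$Y$, and put $X=Y\cup Z'$ and $m=|X|$. Then $X$ is a near-clique. At most
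$k/2+o(k)<|Y|$ edges go from $Y$ to $V\setminus X$, so some vertex of $Y$ has
all its neighbors in $X$. Therefore $m\ge k+1$, and it suffices to prove that
$G_p[X]$ is \aas Hamiltonian.

Let $p_1=p_0+q$ and $R=G_{p_1}[X]$. We claim that $R$ is \aas a
$(k/10,2)$-expander. By \eqref{eq:degree}, the expected number of vertices of
$Y$ with degree at most $1$ in $R$ is at most
\[
\sum_{v\in Y}(1+kp_1)e^{-p_1(k-C-d_v-1)}
=O\Big(\frac{e^{-\omega/2}}{k}\Big)\sum_{v\in Y}e^{p_1d_v}=o(1),
\]
where we used $\sum_v(e^{p_1d_v}-1)\le e^{p_1\sum_vd_v}=k^{o(1)}$. This deals
with single vertices of $Y$.

Next let $S$ be any other inclusion-minimal set with $|N_R(S)|<2|S|$, and
suppose that $a=|S|\le k/10$. The set $U=S\cup N_R(S)$ has fewer than $3a$
vertices. Moreover $R[U]$ is connected, since otherwise the part of $S$ in
one of its components would contradict minimality. So $R$ contains a tree
with vertex set $U$, and no edge from $S$ to $X\setminus U$. These two
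conditions concern disjoint sets of edges. By Cayley's formula, the expected
number of ways to choose a tree in $R$ with fewer than $3a$ vertices through
a given vertex, together with a subset of its vertices, is at most
\[
\sum_{t<3a}2^t\binom{m-1}{t-1}t^{t-2}p_1^{t-1}
\le\sum_{t<3a}2^t(emp_1)^{t-1}\le(\log k)^{4a}.
\]

In $G$, each vertex of $Y$ has at least $0.6k$ neighbors in $X\setminus U$.
So $e_G(S,X\setminus U)\ge0.6ak$ if $S\subseteq Y$. If $S$ meets $Z'$, we
still have $e_G(S,X\setminus U)\ge ak/(4C)$. Indeed, for $a\ge2C$ at least
half of $S$ lies in $Y$, while for $a<2C$ every vertex of $S$ has at least
$k/(2C)-6C$ neighbors in $X\setminus U$. When $S$ meets $Z'$, the given
vertex of the tree can be taken in $Z'$. Since $(1-p_1)^k\le1/k$, the
probability that such a set $S$ exists is at most
\[
m\sum_{a\ge2}(\log k)^{4a}k^{-0.6a}
+C\sum_{a\ge1}(\log k)^{4a}k^{-a/(4C)}=o(1).
\]
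This proves the claim. Every component of a $(k/10,2)$-expander has more than
$k/10$ vertices, so by Proposition~\ref{prop:clique}(i) the graph $R$ is also
\aas connected. Both properties persist when edges are added.

Finally we use an independent copy of $G_q[X]$. As long as the current graph
is not Hamiltonian, it has at least $k^2/200$ boosters by
Lemma~\ref{lem:boosters}. At least $k^2/300$ of them are edges of $G$, since
$X$ is a near-clique. Test one of these that has not yet been tested in
$G_q[X]$, add it if the test succeeds, and repeat. We can continue until the
graph is Hamiltonian or $k^2/300$ tests have been made. As $kq\to\infty$,
\aas $\Bin(k^2/300,q)\ge m$, and $m$ successes force a Hamilton cycle. Since
$p_1+q=p$, the lemma follows.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:remarks}

The size of $p$ matters only in Steps 2 and 4, and its precise value only for
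vertices of degree at most one. Step 1 and Proposition~\ref{prop:clique} need
just $kq\to\infty$. Together they reprove the theorem of~\cite{KLS,Rio},
because taking $r$ to be an arbitrarily small multiple of $k$ gives a cycle
of length $(1-o(1))k$ in a near-clique.

Glebov, Naves and Sudakov also asked whether minimum degree can be replaced
by average degree. For cycles of length $(1-o(1))k$ this is answered
in~\cite{CMW}. Our argument does not settle the question for length $k+1$, as
Step 1 needs almost every vertex to have degree close to $k$ or larger. It
would be interesting to know whether random priorities can help in that
setting.

\begin{thebibliography}{99}

\bibitem{Bol} B.~Bollob\'as, The evolution of sparse graphs, in \emph{Graph
Theory and Combinatorics (Cambridge, 1983)}, Academic Press, 1984, 35--57.

\bibitem{CMW} M.~Christoph, A.~M\"uyesser and Y.~Wigderson, Robustness and
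hyperstability for the Erd\H{o}s--Gallai theorem, arXiv:2607.02483, 2026.

\bibitem{Die} R.~Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.

\bibitem{GNS} R.~Glebov, H.~Naves and B.~Sudakov, The threshold probability
for long cycles, \emph{Combin. Probab. Comput.} \textbf{26} (2017), 208--247.
Numbering follows arXiv:1408.4332.

\bibitem{KomSze} J.~Koml\'os and E.~Szemer\'edi, Limit distribution for the
existence of Hamiltonian cycles in a random graph, \emph{Discrete Math.}
\textbf{43} (1983), 55--63.

\bibitem{Kor} A.~D.~Korshunov, Solution of a problem of Erd\H{o}s and R\'enyi
on Hamiltonian cycles in nonoriented graphs, \emph{Soviet Math. Dokl.}
\textbf{17} (1976), 760--764.

\bibitem{Kri} M.~Krivelevich, Long paths and Hamiltonicity in random graphs,
in \emph{Random Graphs, Geometry and Asymptotic Structure}, Cambridge
University Press, 2016. Numbering follows arXiv:1507.00205.

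\bibitem{KLS} M.~Krivelevich, C.~Lee and B.~Sudakov, Long paths and cycles in
random subgraphs of graphs with large minimum degree, \emph{Random Structures
Algorithms} \textbf{46} (2015), 320--345.

\bibitem{KS} M.~Krivelevich and B.~Sudakov, The phase transition in random
graphs: a simple proof, \emph{Random Structures Algorithms} \textbf{43}
(2013), 131--138.

\bibitem{Posa} L.~P\'osa, Hamiltonian circuits in random graphs,
\emph{Discrete Math.} \textbf{14} (1976), 359--364.

\bibitem{Rio} O.~Riordan, Long cycles in random subgraphs of graphs with
large minimum degree, \emph{Random Structures Algorithms} \textbf{45} (2014);
arXiv:1308.3144.

\end{thebibliography}

\end{document}
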